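\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{mathtools,amssymb}
\usepackage[bookmarks=false,hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bits}{\mathrel{\triangleleft}}

\title{Every permutation of the primes contains a monotone 3AP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every permutation of the primes has a three-term arithmetic
progression as a subsequence. Infinitely often there are at least
$x^2/(\log x)^{5+o(1)}$ such progressions up to $x$, and the exponent $5$ is
best possible. For permutations of the positive integers we find the exact
threshold. In both cases the extremal examples can be taken to avoid four-term
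progressions.
\end{abstract}

\maketitle

A \emph{permutation} of an infinite set of integers is a sequence
$a_1a_2\dots$ in which each element appears once; we write $x\prec y$ if $x$
appears before $y$. A \emph{monotone $k$AP} in a linear order $\prec$ is a
progression $x\prec x+r\prec\dots\prec x+(k-1)r$ with $r\ne0$, and an order
with none is \emph{$k$AP-free}. Davis, Entringer, Graham, and
Simmons~\cite{DEGS} proved that no permutation of $\NN$ is 3AP-free, and
Ho~\cite{Ho} recently answered their question about longer progressions by
finding one that is 4AP-free. They also asked how dense a set with a 3AP-free
permutation can be. After work of LeSaulnier--Vijay~\cite{LV},
Geneson~\cite{Geneson} found such a set of upper density $2/3$. Thus a set can
be rich in progressions and still have a 3AP-free permutation.

The proof in~\cite{DEGS} takes the first term $a_k$ larger than $a_1$ and
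observes that $2a_k-a_1$ comes later. For the primes this breaks down, since
we cannot make $2a_k-a_1$ prime. Nor can one argue with a fixed finite
configuration, because every finite set of integers has a 3AP-free order. We
show that the conclusion holds nevertheless. Let $M(X)$ be the number of
monotone 3APs contained in a set $X$, and let $M(x)=M([-x,x])$.

\begin{theorem}\label{thm:primes}
Every permutation of the primes contains a monotone 3AP. More precisely, for
every such permutation and every $\eta>0$, there are arbitrarily large $x$ with
$$
 M(x)>\frac{x^2}{(\log x)^{5+\eta}}.
$$
On the other hand, some 4AP-free permutation of the primes has
$M(x)=O(x^2/(\log x)^5)$.
\end{theorem}

For the positive integers our method gives an exact criterion, which sharpens
both the theorem of Davis, Entringer, Graham, and Simmons and that of Ho.

\begin{theorem}\label{thm:integers}
Every permutation of $\NN$ satisfies
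$$
 \sum_{n\ge1}\frac{\sqrt{M(n)}}{n^2}=\infty.
$$
Conversely, let $f\colon\NN\to(0,\infty)$ be such that $f(n)/n^2$ is
nonincreasing, $f(n)/n^{3/2}$ is nondecreasing, and
$\sum\sqrt{f(n)}/n^2=\infty$. Then some 4AP-free permutation of $\NN$ has
$M(n)=O(f(n))$.
\end{theorem}

For example, $M(n)=O(n^2(\log n)^{-2}(\log\log n)^{-\alpha})$ is possible if
and only if $\alpha\le2$, whether or not we also forbid 4APs.

For $\ZZ$, Adenwalla~\cite{Adenwalla} constructed a 5AP-free permutation. We
do not settle whether there is a 4AP-free one, but we prove that no such
permutation can have as few 3APs as those in Theorem~\ref{thm:integers}.

\begin{theorem}\label{thm:Z}
There is a constant $\mu>0$ such that every permutation of $\ZZ$ with
$M(n)\le\mu n^2$ for all large $n$ contains a monotone 4AP.
\end{theorem}

A \emph{dyadic class} is a residue class modulo $2^v$ for some $v\ge0$, and
its \emph{halves} are the two classes modulo $2^{v+1}$ that it contains. An
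order on a set of integers is \emph{binary} if, for every dyadic class, the
elements in one half all precede the elements in the other. Choosing a first
half of every dyadic class defines a binary order on $\ZZ$; the order of
Ardal--Brown--Jungi\'c~\cite{ABJ} is an example. The terms of a progression
alternate between the halves of the smallest dyadic class containing them, so
binary orders are 3AP-free.

The idea of the lower bounds is as follows. An order with few monotone 3APs is
close to a binary order on each long interval. So at each scale, an initial
segment nearly contains or nearly misses every class modulo $2^v$, with at
most one exception. An initial segment of a permutation is finite, and must
therefore lose these classes one at a time as the scale grows. But there are
only $O(\log x)$ scales below $x$. It follows that the binary structure fails
in a class of roughly logarithmic modulus, which is small enough for the
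Siegel--Walfisz theorem to apply.

We begin with orders that have no monotone 3AP at all. The next lemma is a
local version of structure results of Sharma~\cite{Sharma} and
Hirose--Saito~\cite{HS}; we include a short proof.

\begin{lemma}\label{lem:exact}
A 3AP-free order on $\{0,\dots,2L\}$ is binary on $\{0,\dots,L\}$.
\end{lemma}

\begin{proof}
In a 3AP-free order, the comparisons between consecutive terms of any
progression alternate. We claim that if $s$ is odd, then in a 3AP-free order
on $\{0,\dots,2s\}$ the relation $0\prec1$ implies $0\prec s$. This is trivial
for $s=1$, so let $s\ge3$. We have $2\prec3$, and induction applied to
$\{2,\dots,2s-2\}$ gives $2\prec s$. Hence also $2s-2\prec s$. If $s\prec0$,
then $s\prec2s$, and therefore $2\prec0$ and $2s-2\prec2s$. This is
impossible: the progression $0,2,\dots,2s$ has an odd number of steps, so its
first and last steps go in the same direction. The claim follows, and its
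converse follows by reversing the order.

Now let $0\le i<j\le L$ and $j-i=2^vs$ with $s$ odd. Since $2j-i\le2L$, the
claim shows that $i\prec j$ if and only if $i\prec i+2^v$. By alternation, the
latter relation holds throughout one half of the class of $i$ modulo $2^v$ and
fails throughout the other. Thus the former half precedes the latter on
$\{0,\dots,L\}$.
\end{proof}

For an interval $I$ of integers, let $I[m]$ be the interval obtained by adding
$m|I|$ integers at each end. Averaging Lemma~\ref{lem:exact} over progressions
separates the two parities approximately.

\begin{lemma}\label{lem:parity}
For every $\varepsilon>0$ there is $\mu>0$ with the following property. If $I$
is an interval of $n\ge1/\mu$ integers and $\prec$ is an order on $I[5]$ with
at most $\mu n^2$ monotone 3APs, then some initial segment of $\prec$ agrees
with a parity class at all but $\varepsilon n$ points of $I$.
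\end{lemma}

\begin{proof}
Let $Q$ be a large power of two, and let $\mu$ be small in terms of $Q$. For
$y\in I[5]$ put $t(y)=\#\{z\in I:z\prec y\}/n$. Consider the pairs $(x,r)$ with
$x\in I[1]$ and $1\le r\le n/Q$. Call such a pair \emph{clean} if the
progression $x,x+r,\dots,x+4Qr$, which lies in $I[5]$, contains no monotone
3AP. Two terms and their positions determine $(x,r)$, so only $O(Q^2\mu n^2)$
pairs are not clean.

In a binary order the classes modulo $Q$ occupy disjoint stretches. By
Lemma~\ref{lem:exact}, every clean pair therefore satisfies
$$
 \sum_{0\le i<Q}|t(x+ir)-t(x+(i+Q)r)|\le1.
$$
The sum of the left side over all pairs $(x,r)$ is at most
$3n^2/Q+O(Q^3\mu n^2)\le4n^2/Q$, and any two elements of $I$ that are
congruent modulo $Q$ are compared in it $Q$ times. Let $g(y)$ be the mean of
$t$ over the elements of $I$ congruent to $y$ modulo $Q$. There are between
$n/2Q$ and $2n/Q$ of these, so
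\begin{equation}\label{eq:periodic}
 \sum_{y\in I}|t(y)-g(y)|\le\frac{2Q}n\cdot2\cdot\frac{4n^2}{Q^2}
 =\frac{16n}Q.
\end{equation}

Choose $x$ at random among the smallest $\lfloor n/2\rfloor$ elements of $I$,
and $r$ at random among the odd numbers in $[1,n/2Q]$. For $0\le i<Q$, the
point $x+ir$ lies in $I$ and takes each value with probability at most $3/n$.
So $\sum_{i<Q}|t(x+ir)-g(x+ir)|$ has mean at most $48$, while $(x,r)$ is clean
with probability $1-O(Q^3\mu)$. Fix a clean pair for which this sum is at most
$96$.

Since $r$ is odd, each $y\in I$ is congruent modulo $Q$ to exactly one point
$y^*=x+ir$ with $0\le i<Q$, and~\eqref{eq:periodic} gives
$\sum_{y\in I}|t(y)-t(y^*)|\le208n/Q$. By Lemma~\ref{lem:exact}, there are a
parity class $U$ and a number $\theta$ such that $t(y^*)\le\theta$ for
$y\in U$ and $t(y^*)\ge\theta$ for $y\notin U$. The values of $t$ on $I$ are
$0,1/n,\dots,(n-1)/n$, so all but $O(n/\sqrt Q)$ points $y\in I$ satisfy
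$$
 |t(y)-t(y^*)|\le Q^{-1/2}<|t(y)-\theta|.
$$
At these points the initial segment $\{y:t(y)<\theta\}$ agrees with $U$.
\end{proof}

The following stability lemma is the combinatorial heart of the paper. We use
Lemma~\ref{lem:parity} with only one fixed value of $\varepsilon$, but obtain
a bound that is linear in the number of monotone 3APs. This linearity is what
makes Theorem~\ref{thm:integers} exact.

\begin{lemma}[Stability]\label{lem:stability}
Let $J$ be an interval of $N$ integers, and let $\prec$ be an order on $J[30]$
with $M$ monotone 3APs. Then there is a binary order that disagrees with
$\prec$ on only $O(M+N)$ pairs of elements of $J$.
\end{lemma}

\begin{proof}
For a dyadic class $C$ of modulus $q$, put $n_C=N/q$. Let $M_C$ be the number
of monotone 3APs in $C\cap J[30]$, and let $m_C$ be the number of these that
meet both halves of $C$. Thus $\sum_Cm_C=M$.

Fix a small absolute constant $\mu>0$, and call $C$ \emph{good} if
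$n_C\ge1/\mu$ and $M_C\le\mu n_C^2$. For good $C$, apply
Lemma~\ref{lem:parity} to the progression $C\cap J[2]$, rescaled to an
interval. We can then name the halves $C^-$ and $C^+$ so that some initial
segment of $\prec$ agrees with $C^-$ on $C\cap J[2]$, apart from at most
$n_C/100$ \emph{exceptional} points. Name the halves of the other classes
arbitrarily, and take the binary order in which $C^-$ always precedes $C^+$. A
\emph{$C$-inversion} is a pair $a\in C^-$, $b\in C^+$ with $b\prec a$. We must
bound the total number of inversions in $J$.

Let $C$ be good. Call $x\in C\cap J[1]$ \emph{displaced in $C$} if it forms a
$C$-inversion with at least $n_C/10$ points $y\in J$. For each such $y$, the
point $2y-x$ lies in $J[2]$ and in the same half of $C$ as $x$. If neither $y$
nor $2y-x$ is exceptional, then $2y-x\prec y\prec x$ when $x\in C^-$, and
$x\prec y\prec2y-x$ when $x\in C^+$. Hence a displaced point is an endpoint of
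at least $n_C/20$ of the progressions counted by $m_C$, and so
\begin{equation}\label{eq:displaced}
 \text{at most $40m_C/n_C$ points are displaced in $C$.}
\end{equation}

Suppose that $C$ and both its halves are good, and write $D=C^-$. Let $(a,b)$
be a $C$-inversion in $J$, and put $a'=2b-a\in J[1]$. There are at most $m_C$
such inversions with $a'\prec b$, since then $a'\prec b\prec a$. In the
remaining case $b$ precedes both $a$ and $a'$. These two points lie in
different halves of $D$; let $z$ be the one in $D^-$. As $b\prec z$, every
$y\in D^+\cap J$ satisfies $b\prec y$ or $y\prec z$. There are at least
$n_C/4-1>n_C/10+n_D/10$ such $y$, so either $b$ is displaced in $C$ or $z$ is
displaced in $D$. Each of $b$ and $z$ ranges over $O(n_C)$ points, and $(b,z)$
determines $a$ up to two choices. By~\eqref{eq:displaced}, there are
$O(m_C+m_D)$ $C$-inversions in $J$. Summing over these classes $C$ gives
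$O(M)$.

Call the other classes \emph{spoiled}. If $C$ is spoiled and $n_C\ge2/\mu$,
then $M_C>\mu n_C^2/4$, so $C\cap J$ contains only $O(M_C)$ pairs. If
$n_C<2/\mu$, it contains $O(|C\cap J|)$ pairs. The maximal spoiled classes are
disjoint, and every inversion not yet counted lies in one of them. They
contribute $O(M+N)$ in all.
\end{proof}

We will apply stability through its effect on initial segments.

\begin{lemma}\label{lem:segments}
In the setting of Lemma~\ref{lem:stability}, let $S$ be an initial segment of
$\prec$, and put $\Delta=\sqrt{M+N}$.
\begin{enumerate}
\item[(a)] The set $S\cap J$ differs in $O(\Delta)$ points from the initial
segment $S'$ of the same size in the binary order on $J$.
\item[(b)] Let $Q$ be a power of two. To the classes $C$ modulo $Q$ one can
assign numbers $\sigma_C\in[0,1]$, all but at most one equal to $0$ or $1$,
such that
$$
 |S\cap C\cap I|=\sigma_C|I|/Q+O(\Delta)
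$$
for every interval $I\subseteq J$.
\end{enumerate}
The implied constants are absolute.
\end{lemma}

\begin{proof}
The two orders disagree on every pair $x\in(S\cap J)\setminus S'$,
$y\in S'\setminus S$, which gives~(a). For all but at most one $C$, the set
$S'$ contains all or none of $C\cap J$, and we take $\sigma_C=1$ or $0$
accordingly. The predecessors of a point $z\in J$ in a binary order form a
disjoint union of dyadic classes with distinct moduli, and those of modulus
greater than $2N$ miss $J$. So for the remaining $C$, the set $S'\cap C$ is the
intersection of $J$ with a disjoint union of $O(\log2N)$ dyadic subclasses of
$C$. Take $\sigma_C$ to be the relative density of this union in $C$.
\end{proof}

To pass to the primes we need two standard Fourier estimates. Write
$e(\theta)=e^{2\pi i\theta}$. For an integer $w\ge2$, let $W$ be the product of
the primes up to $w$. Given $q=2^vW$ and $0<a<q$ coprime to $q$, put
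$$
 \lambda(n)=\frac{\varphi(q)}q\log(qn+a)
$$
if $qn+a$ is prime, and $\lambda(n)=0$ otherwise. For a function $f$ on
$\{1,\dots,P\}$, which we identify with $\ZZ/P\ZZ$, put
$\widehat f(\xi)=P^{-1}\sum_nf(n)e(-n\xi/P)$. The classical results on primes
that we use can be found in~\cite{IK}.

\begin{lemma}\label{lem:fourier}
Fix $w$, and let $P\to\infty$. The following hold uniformly for
$q\le(\log P)^3$, with absolute implied constants.
\begin{enumerate}
\item[(a)] For every interval $I\subseteq[1,P]$ and every real $\theta$,
$$
 \sum_{n\in I}(\lambda(n)-1)e(n\theta)=O(P/w)+o(P).
$$
\item[(b)] If $0\le f\le\lambda$ and $f$ is supported on $[\sqrt P,P]$, then
$\sum_{\xi\in\ZZ/P\ZZ}|\widehat f(\xi)|^{5/2}=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Vinogradov's estimate says that for every $A$ there is $B$ such that, for
large $X$, if the sum of $e(p\vartheta)\log p$ over the primes in a
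subinterval of $[1,X]$ has modulus at least $X/(\log X)^A$, then
$\|s\vartheta\|\le(\log X)^B/X$ for some $1\le s\le(\log X)^B$. Detecting the
condition $p\equiv a\pmod q$ with additive characters bounds
$|\sum_I\lambda(n)e(n\theta)|$ by the modulus of one such sum, with $X=2qP$
and $\vartheta=(\theta+j)/q$ for some integer $j$. Note that
$\|s\theta\|\le q\|s\vartheta\|$. Consequently $\sum_I\lambda(n)e(n\theta)$
and $\sum_Ie(n\theta)$ are both $O(P/\log P)$, unless $\theta=u/s+\alpha$ with
$(u,s)=1$ and $s,P|\alpha|\le(\log P)^{O(1)}$. In that case the
Siegel--Walfisz theorem and partial summation give
$$
 \sum_{n\in I}\lambda(n)e(n\theta)=\sigma\sum_{n\in I}e(n\alpha)+o(P),
 \qquad
 \sigma=\frac{\varphi(q)}{\varphi(qs)}
 \sum_{\substack{h\bmod s\\(qh+a,s)=1}}e(hu/s).
$$
If $s=1$, then $\sigma=1$. If $s>1$, then $\sum_Ie(n\theta)=O(s)$. By the
Chinese remainder theorem, $\sigma$ then vanishes unless $s$ is squarefree and
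coprime to $q$, in which case $|\sigma|=1/\varphi(s)\le1/w$. This proves~(a).

Part~(b) is the restriction estimate of Green--Tao. Apply
\cite[Propositions~3.1 and~4.2, Lemma~4.1]{GT} to the form $qn+a$, whose
singular series is $q/\varphi(q)$, with sieve level $\lfloor P^{1/20}\rfloor$.
These results give a function $\beta\ge0$ of mean $O(1)$ on $[1,P]$ such that
$\lambda=O(\beta)$ on $[\sqrt P,P]$, and such that
$$
 \Bigl(\sum_\xi|\widehat{h\beta}(\xi)|^{5/2}\Bigr)^{2/5}
 \ll\Bigl(\frac1P\sum_{n\le P}|h(n)|^2\beta(n)\Bigr)^{1/2}
$$
for every $h$. Write $f=h\beta$ with $h=O(1)$.
\end{proof}

From now on let $x_k=1.001^k$ and $I_k=\ZZ\cap[x_k,x_{k+1})$. Given an initial
segment $S$ of a permutation of the primes and a reduced residue class $C$,
let $d_k(C)$ be the proportion of the primes in $C\cap I_k$ that belong to
$S$. We only use moduli of size $O(k^2)$ with $k$ large, so this is well
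defined by the Siegel--Walfisz theorem.

The next lemma carries Lemma~\ref{lem:segments} over to the primes. It uses
the smoothing argument of Green~\cite{Green}, applied simultaneously to
consecutive blocks of the permutation. The smoothed blocks then define a
random order on an interval of integers.

\begin{lemma}[Transference]\label{lem:transfer}
For every power of two $Q$ there are $w$, $k_0$, and $\delta>0$ with the
following property. Let $k\ge k_0$, let $C$ be a reduced class modulo
$q=2^vW\le k^2$, and let $S$ be an initial segment of a permutation of the
primes satisfying
\begin{equation}\label{eq:few}
 M(C\cap[1,2x_k])\le\frac{\delta x_k^2}{q^2k^3}.
\end{equation}
Then, for all but at most one of the $Q$ classes $D\subseteq C$ modulo $Qq$,
the numbers $d_k(D)$ and $d_{k+1}(D)$ are both greater than $0.99$ or both
less than $0.01$.
\end{lemma}

\begin{proof}
We choose $\delta$ small in terms of $Q$, then $\gamma>0$ small, then $w$
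large, and finally $k_0$ large. Implied constants are absolute.

Write $C=\{qn+a:n\in\ZZ\}$ with $0<a<q$, and take a prime $P$ between
$10x_k/q$ and $20x_k/q$. Then $\log P\asymp k$, so Lemma~\ref{lem:fourier}
applies. Let $I$, $I'$, and $H$ be the intervals of those $n$ for which $qn+a$
lies in $I_k$, $I_{k+1}$, and $[x_k/2,2x_k]$ respectively, and let
$J=I\cup I'$. We have $|I|,|I'|\asymp P$ and
$J[40]\subseteq H\subseteq[\sqrt P,P/5]$. In particular, three elements of $H$
in progression modulo $P$ are in progression in $\ZZ$.

List the $n\in H$ with $qn+a$ prime in the order in which these primes appear.
Their total $\lambda$-weight is $O(P)$, and each has weight $O(k)$. So we can
cut the list into $K=O(1/\delta)$ consecutive blocks of weight at most
$\delta P$, in such a way that $S$ corresponds to the first $h$ blocks for some
$h\ge0$. Let $f_i$ be the restriction of $\lambda$ to the $i$th block. Put
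$$
 T(F_1,F_2,F_3)=\frac1{P^2}\sum_{x,r\in\ZZ/P\ZZ}F_1(x)F_2(x+r)F_3(x+2r)
 =\sum_\xi\widehat{F_1}(\xi)\widehat{F_2}(-2\xi)\widehat{F_3}(\xi).
$$
A progression through blocks $i<j<l$, in that order, is monotone. Hence
\eqref{eq:few} gives $\sum_{i<j<l}T(f_i,f_j,f_l)=O(\delta)$.

Let $\Gamma$ be the set of $\xi$ with $|\widehat{f_i}(\xi)|\ge\gamma$ for some
$i$. By Lemma~\ref{lem:fourier}(b), $|\Gamma|=O(K\gamma^{-5/2})$. The
pigeonhole principle shows that
$$
 B=\{m\in Q\ZZ:|m|\le\gamma P,\ \|m\xi/P\|\le\gamma
 \text{ for all }\xi\in\Gamma\}
$$
has at least $\kappa P$ elements, where $\kappa>0$ depends only on $Q$,
$\delta$, and $\gamma$. Let $g_i(n)$ be the mean of $f_i(n+m-m')$ over
$m,m'\in B$. Then $\widehat{g_i}=\rho\widehat{f_i}$, where
$\rho(\xi)=\bigl||B|^{-1}\sum_{m\in B}e(m\xi/P)\bigr|^2$. We have
$0\le\rho\le1$, $\sum_\xi\rho(\xi)\le1/\kappa$, and $\rho=1-O(\gamma)$ on
$\Gamma$. Thus $\widehat{g_i}-\widehat{f_i}$ is $O(\gamma)$ everywhere. It
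also has $\ell^{5/2}$ norm $O(1)$, so its $\ell^5$ norm is $O(\gamma^{1/2})$.
Replacing one function at a time and using H\"older's inequality with
exponents $5,5/2,5/2$, we obtain
\begin{equation}\label{eq:smooth}
 \sum_{i<j<l}T(g_i,g_j,g_l)=O(\delta+K^3\gamma^{1/2})=O(\delta).
\end{equation}
Let $g=\sum_ig_i$. If $n\in J[30]$, then every $n+m-m'$ lies in $H$. Fourier
inversion and Lemma~\ref{lem:fourier}(a), applied to $H$, therefore give
$$
 |g(n)-1|\le\frac{O(1/w)+o(1)}\kappa\le\delta\qquad(n\in J[30]).
$$

Independently give each $n\in J[30]$ the label $i$ with probability
$g_i(n)/g(n)\le2g_i(n)$. Order $J[30]$ by label, breaking ties by size, and
let $\widetilde S$ be the initial segment of points with label at most $h$.
By~\eqref{eq:smooth}, the expected number of monotone 3APs with three
different labels is $O(\delta P^2)$. Every other monotone 3AP has two
consecutive terms with the same label, and the expected number of pairs with
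the same label is at most $4\sum_i(\sum_ng_i(n))^2=O(\delta P^2)$.

Let $X$ run through the $2Q$ sets obtained by intersecting $I$ or $I'$ with a
class modulo $Q$. By the inequalities of Markov and Chebyshev, some labeling
gives $O(\delta P^2)$ monotone 3APs and satisfies, for every $X$,
$$
 |\widetilde S\cap X|=\sum_{n\in X}\sum_{i\le h}g_i(n)+O(\delta P)
 =\sum_{n\in X}\sum_{i\le h}f_i(n)+O(\delta P).
$$
The second equality holds because $m-m'$ is a multiple of $Q$: the sets $X$ and
$X+m-m'$ differ only within two intervals of length $O(\gamma P)$, and these
have $\lambda$-weight $O(\delta P)$ by Lemma~\ref{lem:fourier}(a).

The set $X$ corresponds to $D\cap I_k$ or $D\cap I_{k+1}$ for a class
$D\subseteq C$ modulo $Qq$; let $d$ be $d_k(D)$ or $d_{k+1}(D)$ accordingly.
As $q$ is even, $D$ is reduced and $\varphi(Qq)=Q\varphi(q)$. By the
Siegel--Walfisz theorem, the last double sum is $d|X|+o(P)$. On the other
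hand, Lemma~\ref{lem:segments}(b) gives
$|\widetilde S\cap X|=\sigma|X|+O(\sqrt\delta P)$, where $\sigma$ depends only
on $D$ and is $0$ or $1$ for all but at most one $D$. Hence
$d=\sigma+O(Q\sqrt\delta)$, as required.
\end{proof}

Our last lemma supplies the examples. The construction is that of
Ho~\cite{Ho}, with the recursion unrolled and with the depths of the residue
classes left as parameters. Running different residue classes at different
scales goes back to~\cite{LV,Adenwalla}. What we add is control of the
monotone 3APs.

\begin{lemma}\label{lem:construction}
Let $r_1\le r_2\le\cdots$ be powers of two with $\sum1/r_i=\infty$. There are
a 4AP-free permutation of $\NN_0=\NN\cup\{0\}$ and dyadic classes $C_i$ of
modulus at least $r_i$ such that every monotone 3AP in $[0,n]$ has two
consecutive terms
$$
 x\in C_i\cap[0,2^i],\qquad y\in C_j\cap[0,n],
$$
for some $i\le j$ with $2^j<n$.
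\end{lemma}

\begin{proof}
All classes in this proof are restricted to $\NN_0$. Let $\bits$ be the binary
order in which the half containing the smallest element of a class always
comes second. The smallest element of any dyadic class is then its
$\bits$-last element.

We work in stages $s=1,2,\dots$, starting from $t_0=0$. For $i>t_{s-1}$ in
turn, put $q_i=\max(r_i,2^{t_{s-1}+1})$, and let $C_i$ be the $\bits$-last
class modulo $q_i$ not yet covered during this stage. The moduli are
nondecreasing powers of two, so these classes are disjoint. The sum over $i$
of $1/\max(r_i,2^{t_{s-1}+1})$ diverges, so at some index $t_s$ they cover
$\NN_0$; this ends the stage. Within a stage, $C_j$ comes before $C_i$ under
$\bits$ whenever $j>i$. The whole sequence $(q_i)$ is nondecreasing, so the
partition at each stage refines the previous one.

Put $A_0=\varnothing$ and $A_s=\bigcup_{t_{s-1}<i\le t_s}(C_i\cap[0,2^i])$.
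Then $A_{s-1}\subseteq\{0,\dots,2^{t_{s-1}}\}\subseteq A_s$. At stage $s$ we
list the sets $X_i=(C_i\cap A_s)\setminus A_{s-1}$ in decreasing order of $i$,
each in reverse $\bits$-order. This defines a permutation $\prec$ of $\NN_0$
with two properties.
\begin{enumerate}
\item[(i)] If $C_i$ is a class of stage $s$, then $C_i\cap A_s$ appears in
reverse $\bits$-order. Indeed, $q_i>2^{t_{s-1}}$, so only the smallest element
of $C_i$ can belong to $A_{s-1}$.
\item[(ii)] If $y$ is listed at stage $s$, if $z$ lies in a different class of
that stage, and if $z\bits y$ and $z\le2y$, then $z\prec y$. Indeed,
$y\in X_i$ and $z\in C_j$ with $j>i$, so $z\le2^j$ and
$z\in A_{s-1}\cup X_j$.
\end{enumerate}

Suppose that $a\prec b\prec c\prec d$ is a 4AP, with $b$ listed at stage $s$
and $c$ at stage $s'\ge s$. Note that $c\le2b$ and $d\le2c$. A dyadic class
containing two consecutive terms contains all four. So if the progression does
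not lie in one class of stage $s$, then consecutive terms lie in different
classes at both stages $s$ and $s'$. Since $c\bits b$ or $d\bits c$, this
contradicts~(ii). If it does lie in one class of stage $s$, then~(i) gives
$b\bits a$, so that $b\bits c$ and $d\bits c$. By~(i) again, $c\notin A_s$,
and so $s'>s$. Now $|d-c|=|b-a|\le2^{t_s}$ is smaller than every modulus of
stage $s'$. Hence $c$ and $d$ lie in different classes of that stage,
and~(ii) gives $d\prec c$. Thus the permutation is 4AP-free.

Finally, take a monotone 3AP in $[0,n]$. As $\bits$ is 3AP-free, it has
consecutive terms $x\prec y$ with $y\bits x$. Say that $x\in X_i$ is listed at
stage $s$, and that $y$ lies in the class $C_j$ of that stage. Then $j\ge i$.
If $y>2^j$, we are done. Otherwise $y\in A_s$, and $x\prec y$ forces $j=i$.
The whole progression then lies in $C_i$. By~(i) it is not contained in $A_s$,
so $n>2^i$.
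\end{proof}

We are ready to prove the three theorems.

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
For the lower bound, suppose that a permutation of the primes has
$M(x)\le x^2/(\log x)^{5+5\eta}$ for all large $x$, where $0<\eta<1/4$. Choose
a power of two $Q\ge64$ with
\begin{equation}\label{eq:Q}
 Q\le(Q/3)^{(1+2\eta)/(1+\eta)},
\end{equation}
and take $w$, $k_0$, and $\delta$ from Lemma~\ref{lem:transfer}. Let
$k_1\ge k_0$ be large in terms of all these data; in particular, let
$\sum_{k\ge k_1}k^{-1-\eta}\le1$. Fix a finite initial segment $S$ containing
every prime in $I_{k_1}$.

A \emph{descent} for a reduced class $C$ is an interval of indices $[u,v)$
with $k_1\le u<v$, $d_u(C)\ge3/4$, and $d_v(C)\le1/4$. Its \emph{weight} is
$\sum_{u\le k<v}k^{-1-\eta}$. Since $S$ is finite, the class $1$ modulo $W$
has a descent. We claim that, for every $m\ge0$, some reduced class modulo
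$Q^mW$ has a descent of weight at most $(3/Q)^m$ contained in this first one.
That will be a contradiction, since the nonempty subintervals of a finite
interval have weights bounded away from zero.

The case $m=0$ is clear. Let $C$ be a class modulo $q=Q^mW$ with a descent
$[u,v)$ as claimed. Every $k\in[u,v)$ satisfies $k^{-1-\eta}\le(3/Q)^m$.
By~\eqref{eq:Q}, it follows that $q\le Wk^{1+2\eta}\le k^2$, and hence
$$
 M(2x_k)\ll\frac{x_k^2}{k^{5+5\eta}}
 \le\frac{W^2}{k^\eta}\cdot\frac{x_k^2}{q^2k^3}.
$$
As $k_1$ is large, Lemma~\ref{lem:transfer} applies to $C$ at every
$k\in[u,v)$.

By the Siegel--Walfisz theorem, $d_u(C)$ is within $0.01$ of the mean of
$d_u(D)$ over the $Q$ classes $D\subseteq C$ modulo $Qq$, and likewise at $v$.
The lemma at $k=u$ therefore shows that at least $0.73Q-1\ge0.7Q$ of these
classes have $d_u(D)>0.99$. The lemma at $k=v-1$ shows that at least $0.7Q$
have $d_v(D)<0.01$. So at least $Q/3$ classes have both properties.

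For each such $D$, let $v_D$ be the first index after $u$ with
$d_{v_D}(D)\le1/4$, and let $u_D$ be the last index in $[u,v_D)$ with
$d_{u_D}(D)\ge3/4$. Then $[u_D,v_D)\subseteq[u,v)$ is a descent for $D$. Each
$k$ in it satisfies $d_k(D)>1/4$ and $d_{k+1}(D)<3/4$, so $D$ is the one
exception allowed by Lemma~\ref{lem:transfer} at $k$. The descents $[u_D,v_D)$
are therefore pairwise disjoint, and one of them has weight at most
$(3/Q)^{m+1}$. This proves the claim and the lower bound.

For the upper bound, apply Lemma~\ref{lem:construction} with $r_i$ the least
power of two that is at least $i$, and delete all terms that are not prime.
Let $2^t<n\le2^{t+1}$ and $i\le j\le t$. By the Brun--Titchmarsh inequality
modulo $r_i$, there are $O(2^i/i^2)$ primes $x\in C_i\cap[0,2^i]$. Fix one of
them. The third term of a progression with consecutive terms $x,y$ is $2y-x$
or $2x-y$. In either case, requiring both $y$ and the third term to be primes
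greater than $n^{1/4}$ excludes two residues of $y$ modulo each odd prime
$p\le n^{1/4}$ other than $x$. Since $r_j=O(\log n)$ is a power of two, the
upper bound sieve leaves $O(n/(r_j\log^2n))$ choices of $y\in C_j\cap[0,n]$,
uniformly in $x$. Smaller primes contribute only $O(n^{1/4})$ further choices.
Hence
\[
 M(n)\ll\sum_{i\le j\le t}\frac{2^i}{i^2}\cdot\frac n{jt^2}
 \ll\frac n{t^2}\sum_{j\le t}\frac{2^j}{j^3}
 \ll\frac{n^2}{(\log n)^5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integers}]
Take a permutation of $\NN$ and a large integer $u$. Let $S$ be a finite
initial segment containing $I_u$, and put $d_k=|S\cap I_k|/|I_k|$. For
$k\ge u$, Lemma~\ref{lem:segments}(b) with $Q=1$ and $J=I_k\cup I_{k+1}$ gives
$$
 |d_k-d_{k+1}|\ll\frac{\sqrt{M(2x_k)}}{x_k}+\frac1{\sqrt{x_k}}.
$$
We have $d_u=1$, and $d_k=0$ for large $k$. So the sum of the right side over
$k\ge u$ is bounded below by a positive constant independent of $u$. As
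$\sum x_k^{-1/2}$ converges, $\sum\sqrt{M(2x_k)}/x_k$ must diverge. Since $M$
is nondecreasing, so does $\sum\sqrt{M(n)}/n^2$.

Conversely, we may assume that $f(1)=1$, so that $n^{3/2}\le f(n)\le n^2$. Let
$r_i$ be the least power of two that is at least $2^i/\sqrt{f(2^i)}$. This
sequence is nondecreasing, $r_i\le2^{1+i/4}$, and $\sum1/r_i=\infty$ by Cauchy
condensation. Take the permutation of Lemma~\ref{lem:construction} and delete
$0$. For $2^t<n\le2^{t+1}$ we get
\begin{align*}
 M(n)\ll\sum_{i\le j\le t}\frac{2^i}{r_i}\cdot\frac n{r_j}
 &\le n\sum_{i\le t}(t-i+1)\frac{f(2^i)}{2^i}\\
 &\le n\,\frac{f(2^t)}{2^t}\sum_{i\le t}(t-i+1)2^{(i-t)/2}\ll f(n).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Let $\mu$ be small, and write $J_n=\{-n,\dots,n\}$. By
Lemma~\ref{lem:stability}, there is $n_0\ge1/\mu$ such that for each $n\ge n_0$
some binary order $<_n$ disagrees with $\prec$ on $O(\mu n^2)$ pairs in $J_n$.
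The orders $<_n$ and $<_{n+1}$ put the same parity class first, since
otherwise they would disagree on $n(n+1)$ pairs in $J_n$. Call this class $U$,
and the other one $V$.

Let $b$ be the $\prec$-last element of $V\cap J_{n_0}$, and let
$S=\{x:x\prec b\}$. An element of $U\cap J_{n_0}$ outside $S$ follows all of
$V\cap J_{n_0}$, so there are only $O(\mu n_0)$ such elements. Thus
$|S\cap J_{n_0}|\ge0.99|J_{n_0}|$. As $S$ is finite, there is a least $n>n_0$
with $|S\cap J_n|\le|J_n|/4$. For this $n$ we have $n\ge3.9n_0$ and
$|S\cap J_n|=|J_n|/4+O(1)$.

Let $U'\subset U$ be the first class modulo $4$ under $<_n$. By
Lemma~\ref{lem:segments}(a), apart from $O(\sqrt\mu\,n)$ exceptional points of
$J_n$, the set $S$ agrees with $U'$ and another initial segment $T$ of $\prec$
agrees with $U$. For $a\in U'$ with $|a|\le n/10$, put $c=2b-a$ and $d=3b-2a$.
These points lie in $J_n$, with $c\in U\setminus U'$ and $d\in V$. There are
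$n/20+O(1)$ choices of $a$, so for one of them none of $a,c,d$ is exceptional.
Then $a\in S$, $c\in T\setminus S$, and $d\notin T$. Since $c\ne b$, we
conclude that $a\prec b\prec c\prec d$.
\end{proof}

\medskip
\noindent
The two lower bounds use stability differently. For the integers we add up
small changes of density, and lose only a constant factor. For the primes,
Lemma~\ref{lem:transfer} detects only changes of a fixed size, and we lose a
factor of $3$ each time we pass to a subclass. This is the source of the
$\eta$ in Theorem~\ref{thm:primes}. We do not know whether the primes obey the
exact analogue of Theorem~\ref{thm:integers}, namely whether
$\sum\sqrt{M(n)(\log n)^3}/n^2$ diverges for every permutation of the primes.

\section*{Declaration of AI usage}
The results and text of this paper were produced by Claude, an AI model. The
proofs have not been checked in a proof assistant.

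\begin{thebibliography}{99}

\bibitem{Adenwalla}
S.~Adenwalla, \emph{Avoiding monotone arithmetic progressions in permutations
of integers}, Discrete Math. \textbf{347} (2024), 114183.

\bibitem{ABJ}
H.~Ardal, T.~Brown, and V.~Jungi\'c, \emph{Chaotic orderings of the rationals
and reals}, Amer. Math. Monthly \textbf{118} (2011), 921--925.

\bibitem{DEGS}
J.~A. Davis, R.~C. Entringer, R.~L. Graham, and G.~J. Simmons, \emph{On
permutations containing no long arithmetic progressions}, Acta Arith.
\textbf{34} (1977), 81--90.

\bibitem{Geneson}
J.~Geneson, \emph{Density bounds for permutations avoiding monotone arithmetic
progressions}, arXiv:2608.12604 (2026).

\bibitem{Green}
B.~Green, \emph{Roth's theorem in the primes}, Ann. of Math. (2) \textbf{161}
(2005), 1609--1636.

\bibitem{GT}
B.~Green and T.~Tao, \emph{Restriction theory of the Selberg sieve, with
applications}, J. Th\'eor. Nombres Bordeaux \textbf{18} (2006), 147--182.

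\bibitem{HS}
M.~Hirose and S.~Saito, \emph{Characterization of order structures avoiding
three-term arithmetic progressions}, arXiv:2404.13510 (2024).

\bibitem{Ho}
B.~S. Ho, \emph{A 4AP-free permutation of the positive integers},
arXiv:2609.12780 (2026).

\bibitem{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc.
Colloq. Publ. \textbf{53}, American Mathematical Society, 2004.

\bibitem{LV}
T.~D. LeSaulnier and S.~Vijay, \emph{On permutations avoiding arithmetic
progressions}, Discrete Math. \textbf{311} (2011), 205--207.

\bibitem{Sharma}
A.~Sharma, \emph{Enumerating permutations that avoid three term arithmetic
progressions}, Electron. J. Combin. \textbf{16} (2009), R63.

\end{thebibliography}

\end{document}
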